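# Canonical trees for arbitrary families of cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swenson associated a complete median pretree to a family of closed separators of a connected space. He assumed that no separator separates another and that no intersection of two separates the space. To obtain preseparability he also assumed a countability condition. We construct a canonical complete median pretree for *every* family of closed separators, and prove a universal property for it. Under Swenson's hypotheses it is his pretree. We find the exact condition under which the separators remain individual nodes. For separable metrizable spaces, and more generally for spaces with a countable network, we remove the countability condition: the pretree always embeds equivariantly in a metric ℝ-tree.

## 1. Introduction

A *cut* of a topological space $Z$ is a closed set $A$ with $Z\setminus A$ disconnected. The *sides* of $A$ are the quasicomponents of $Z\setminus A$. A set $C$ *separates $X$ from $Y$* if some point of $X\setminus C$ and some point of $Y\setminus C$ lie in different quasicomponents of $Z\setminus C$. It *separates $X$* if it separates $X$ from $X$.

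Throughout, $\mathcal A$ is a nonempty family of cuts, and $G$ is the group of homeomorphisms of $Z$ preserving $\mathcal A$. An ℝ-tree is always a metric space.

### Known results

The most general previous theorem is the following.

**Theorem (Swenson [S]).** *Let $Z$ be connected, and suppose that*

- **(S1)** *no member of $\mathcal A$ separates another;*
- **(S2)** *$A\cap B$ does not separate $Z$ for distinct $A,B\in\mathcal A$.*

*Then there is a complete median pretree $\mathcal P$ of closed subsets of $Z$ such that:*

- **(I)** $\mathcal A\subseteq\mathcal P$.
- **(II)** $\bigcup\mathcal P=Z$.
- **(III)** *No member of $\mathcal P$ separates another.*
- **(IV)** *Let $X,Y,C\in\mathcal P$ with $X,Y\not\subseteq C$. If $C\in(X,Y)$, then $C$ separates $X$ from $Y$. If $C$ separates $X$ from $Y$, then $D\in(X,Y)$ for some $D\subseteq C$.*

*Moreover $\mathcal P$ is preseparable provided that*

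- **(S3)** *every linearly ordered subset of $\mathcal P$ contains only countably many members of $\mathcal A$.*

His $\mathcal P$ consists of the cuts and the maximal *inseparable* sets, where a set is inseparable if no member of $\mathcal A$ separates it. By construction it also satisfies:

- **(V)** *If $C\in\mathcal A$ separates $X\in\mathcal P$ from $Y\in\mathcal P$ (possibly $X=Y$), then $C\in(X,Y)$.*

Swenson leaves the verification of (S3), and hence of preseparability, for later work. Note that (S3) already fails for the cut points of $[0,1]$.

More was known for special families. Papasoglu and Swenson built ℝ-trees from the cut points, the cut pairs, and the finite cuts of minimum size of a metric continuum [PS1, PS2], following Bowditch [B]. They handle crossing cuts through the cyclic structure of minimum cuts. Whyburn [W] studied uncountable families of pairwise disjoint cuts satisfying (S1) in separable metric spaces. Haulmark and Manning [HM] construct cube complexes from point-convergent families with finitely many orbits in path connected spaces. They obtain simplicial trees under further non-crossing hypotheses.

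### New results

Call distinct cuts $A,B$ **nested** if there are sides $Q$ of $A$ and $R$ of $B$ with
$$Z=Q\cup R\cup(A\cap B).\tag{1}$$
Otherwise they **cross**. The **classes** of $\mathcal A$ are the classes of the equivalence relation generated by crossing. For a class $K$, let $|K|$ be the closure of $\bigcup_{A\in K}A$.

A **model** of $(Z,\mathcal A)$ is a pretree $M$, together with sets $(M_t)_{t\in M}$ covering $Z$ and a map $\varphi:\mathcal A\to M$, such that for every $A\in\mathcal A$:

- $A\subseteq M_{\varphi(A)}$;
- if $s,t\ne\varphi(A)$ and $A$ separates $M_s$ from $M_t$ (possibly $s=t$), then $\varphi(A)\in(s,t)$.

Our first theorem has no hypothesis on the space or on the cuts.

**Theorem A.** *For any $Z$ and $\mathcal A$ there is a canonical complete median pretree $P$, containing the classes as nodes, with closed sets $Z_t\subseteq Z$ for $t\in P$, such that:*

1. *The sets $Z_t$ cover $Z$, and $Z_K=|K|$ for each class $K$.*
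2. *If $u\in(s,t)$, then $Z_s\cap Z_t\subseteq Z_u$, and $Z\setminus Z_u$ is the disjoint union of two open sets containing $Z_s\setminus Z_u$ and $Z_t\setminus Z_u$ respectively.*
3. *Sending each cut to its class makes $P$ a model.*
4. *In every model, $\varphi$ is constant on classes. If the classes $K,L,L'$ satisfy $K\in[L,L']$ in $P$, then $\varphi(K)\in[\varphi(L),\varphi(L')]$.*
5. *$G$ acts on $P$, and $Z_{gt}=gZ_t$.*

By part 4, $P$ identifies two cuts only when every model must identify them.

**Theorem B.** *The following are equivalent.*

1. *The members of $\mathcal A$ are pairwise nested.*
2. *There is a complete median pretree of closed subsets of $Z$ satisfying (I)–(V).*
3. *There is a pretree of subsets of $Z$ satisfying (I), (II) and (V).*

*In this case $t\mapsto Z_t$ is injective on $P$, and its image is a pretree as in 2. Conditions (S1) and (S2) together imply 1, and under them the image is Swenson's pretree.*

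Nestedness is strictly weaker than (S1) and (S2) together (Example 1).

A *network* for $Z$ is a family of subsets such that each open set is a union of members of the family. Every separable metrizable space has a countable network, as does every continuous image of one. An *embedding* of pretrees is an injection that preserves and reflects betweenness.

**Theorem C.** *Suppose $Z$ has a countable network, and let $\mathcal A$ be any family of cuts.*

1. *$P$ embeds $G$-equivariantly in an ℝ-tree on which $G$ acts by homeomorphisms. This tree is a compact ℝ-tree with unit segments attached. In particular, $P$ is preseparable.*
2. *All but countably many classes consist of a single cut with exactly two sides.*

*Suppose instead that $Z$ is merely separable, and that $A\cap B$ does not separate $Z$ whenever $A,B$ lie in different classes.*

3. *The subpretree of classes embeds $G$-equivariantly in a compact ℝ-tree on which $G$ acts by homeomorphisms.*

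Thus (S3) can be deleted from Swenson's theorem for all separable metrizable spaces, including all metric continua. Under (S1) and (S2), the cuts of any separable space embed equivariantly in a dendrite.

Some hypothesis on $Z$ is needed. Part 1 fails for a hereditarily separable, hereditarily Lindelöf, compact Hausdorff space (Example 3). Condition (S3) alone does not give an embedding in a metric ℝ-tree (Example 4). Corollary D in §7 gives a simplicial version.

**Borrowed ideas.** Describing nodes by consistent choices of sides goes back to Dunwoody [D] and Sageev [Sa]. Grouping crossing cuts into one node generalizes the necklaces and wheels of [PS1, PS2]. Other debts are noted where they occur.

## 2. Pretrees

A *pretree* is a set with intervals $[x,y]\supseteq\{x,y\}$ such that:

- $[x,x]=\{x\}$ and $[x,y]=[y,x]$;
- $y\in[x,z]$ and $z\in[x,y]$ imply $y=z$;
- $[x,z]\subseteq[x,y]\cup[y,z]$.

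Open and half-open intervals are obtained by deleting endpoints. The interval $[x,y]$ is linearly ordered by $u\le v\iff u\in[x,v]$.

A pretree is *complete* if each nonempty subset of each closed interval has a supremum in it. It is *median* if $[x,y]\cap[y,z]\cap[x,z]$ is always nonempty. This set is then a single point $m(x,y,z)$. A pretree is *preseparable* if each linearly ordered subset $L$ has a countable subset meeting $[a,b]$ for all distinct $a,b\in L$.

In a median pretree, every finite set lies in a finite subset closed under medians, and such a subset is the vertex set of a finite tree (see [B]). So statements about finitely many points can be checked in a finite tree, and we do this without comment.

The *branches* at $u$ are the classes of the equivalence relation $u\notin[x,y]$ on the points other than $u$. A point is *terminal* if it has at most one branch, and a *branch point* if it has at least three. The median of three points is one of them or a branch point. Distinct points $x,y$ are *adjacent* if $(x,y)=\emptyset$.

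## 3. Nested cuts and classes

For a side $Q$ of a specified cut $A$, put $Q^*=Z\setminus(Q\cup A)$. This is the union of the other sides, and it is open and nonempty. Equation (1) is equivalent to
$$Q^*\subseteq R\quad\text{and}\quad R^*\subseteq Q.\tag{2}$$

**Lemma 1.** *(a) For nested $A,B$, the pair $(Q,R)$ in (1) is unique. We write $Q=\pi_A(B)$ and $R=\pi_B(A)$.*

*(b) If $A,A'$ are nested with $B$ and $\pi_B(A)\ne\pi_B(A')$, then $A,A'$ are nested and $\pi_A(A')=\pi_A(B)$.*

*Proof.* (a) Let $(Q',R')$ be a different pair. If $Q\ne Q'$, then $R^*\subseteq Q$ and $R'^*\subseteq Q'$ are disjoint, so $R\neq R'$. By symmetry, both sides differ. Then
$$Q'\subseteq Q^*\subseteq R\subseteq R'^*\subseteq Q',$$
so $Q^*=R$. Likewise $R^*=Q$. Hence $Z\setminus A=Q\cup R=Z\setminus B$, contradicting $A\ne B$.

(b) We have $\pi_A(B)^*\subseteq\pi_B(A)\subseteq\pi_B(A')^*\subseteq\pi_{A'}(B)$, and the same with $A,A'$ exchanged. This is (2) for $A,A'$. ∎

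The next proof is Swenson's corner argument.

**Lemma 2.** *Under (S1) and (S2), distinct $A,B\in\mathcal A$ are nested, and neither contains the other.*

*Proof.* Containment would make $A\cap B$ a cut. By (S1) there are sides $Q\supseteq B\setminus A$ of $A$ and $R\supseteq A\setminus B$ of $B$. Suppose $z\notin Q\cup R\cup(A\cap B)$. Then $z\notin A\cup B$.

Choose $U\ni z$ clopen in $Z\setminus A$ and missing $Q$. Choose $V\ni z$ clopen in $Z\setminus B$ and missing $R$. Since $U\cap B=V\cap A=\emptyset$, the closure of the open set $U\cap V$ lies in
$$(U\cup A)\cap(V\cup B)=(U\cap V)\cup(A\cap B).$$
So $U\cap V$ is clopen in $Z\setminus(A\cap B)$. It contains $z$ and misses $A\setminus B\neq\emptyset$. This contradicts (S2). ∎

Now let $\mathcal A$ be arbitrary. A *side* of a class $K$ is a nonempty set of the form
$$Q=\Big(\bigcap_{A\in K}Q_A\Big)\setminus|K|,$$
where each $Q_A$ is a side of $A$. The $Q_A$ are determined by $Q$, and the sides of $K$ partition $Z\setminus|K|$.

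Let $K\ne L$ be classes and $A\in K$. By Lemma 1(b), crossing cuts $B,B'\in L$ have $\pi_A(B)=\pi_A(B')$. So $\pi_A(B)$ is the same for all $B\in L$, and we call it $\pi_A(L)$. Put
$$\pi_K(L)=\Big(\bigcap_{A\in K}\pi_A(L)\Big)\setminus|K|.$$

**Lemma 3.** *Let $K,L,L'$ be distinct classes.*

*(a) $\pi_K(L)$ is a side of $K$, and it contains $\pi_B(K)^*$ for every $B\in L$.*

*(b) Every point outside $|K|$ lies in $\pi_K(L)\cup\pi_L(K)$.*

*(c) $\pi_L(K)=\pi_L(L')$ or $\pi_{L'}(K)=\pi_{L'}(L)$.*

*Proof.* (a) By (2), the nonempty open set $\pi_B(K)^*$ lies in $\pi_A(L)$ for all $A\in K$. It therefore misses each $A\in K$, and hence misses $|K|$.

(b) A point outside $|K|\cup\pi_K(L)$ lies in $\pi_A(L)^*$ for some $A\in K$. Apply (a) with $K,L$ exchanged.

(c) If the first equality fails, then $\pi_B(K)\neq\pi_B(L')$ for some $B\in L$. Lemma 1(b) gives $\pi_C(K)=\pi_C(B)$ for every $C\in L'$. ∎

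## 4. Proof of Theorem A

### 4.1. Consistent choices

Let $S_K$ be the vertex set of the star with centre $*$ and one leaf for each side of $K$. Define
$$T=\Big\{t\in\prod_K S_K:\ \text{for all }K\ne L,\ \ t_K=\pi_K(L)\text{ or }t_L=\pi_L(K)\Big\}.$$
Declare that $y\in[x,z]$ if $y_K\in[x_K,z_K]$ for all $K$.

**Lemma 4.** *$T$ is a complete median pretree, and medians are computed coordinatewise.*

*Proof.* For $K\ne L$, the permitted pairs $(t_K,t_L)$ form the vertex set of a tree $T_{KL}$, namely the two stars glued at the leaf $(\pi_K(L),\pi_L(K))$. Distance in $T_{KL}$ is the sum of the two coordinate distances. So betweenness and medians in $T_{KL}$ are coordinatewise.

The first two pretree axioms hold coordinatewise. A failure of the third would be witnessed by at most two coordinates, and so would be a failure in a star or in some $T_{KL}$. Each $T_{KL}$ is closed under coordinatewise medians, so $T$ is too.

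The order on $[x,z]$ is induced by the product of the finite orders $[x_K,z_K]$. A nonempty subset of $[x,z]$ is a chain, so its coordinatewise maximum agrees on any two coordinates with one of its members. This maximum therefore lies in $T$, and it is the supremum. ∎

Identify the class $K$ with the tuple having $K$-coordinate $*$ and $L$-coordinate $\pi_L(K)$ for $L\ne K$. This tuple lies in $T$ by Lemma 3(c). It is the only node with $K$-coordinate $*$. Call the nodes that are not classes *ordinary*.

If $t\ne K$ and $A\in K$, let $t_A$ denote the side of $A$ containing $t_K$. From now on, branches, adjacency and terminal nodes refer to $T$ unless stated otherwise.

**Lemma 5.** *(a) If $x_K\ne y_K$, then $K\in[x,y]$. Moreover, $K\in(x,y)$ if and only if $x_K$ and $y_K$ are distinct sides.*

*(b) Every nondegenerate closed interval contains a class, and so does every branch at an ordinary node.*

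*(c) If $t$ is ordinary and $(K,t)$ contains no class, then $t$ differs from $K$ only in coordinate $K$, and is adjacent to $K$.*

*Proof.* Suppose $x_K\ne y_K$, and let $L\ne K$. One of $x_K,y_K$ differs from $\pi_K(L)$, so one of $x_L,y_L$ equals $\pi_L(K)$. Also $*\in[x_K,y_K]$. Thus $K\in[x,y]$. Conversely, if $K\in(x,y)$, then $x_K,y_K$ are leaves with $*$ between them. This proves (a), and (b) and (c) follow. ∎

### 4.2. The closed sets

For a side $Q$ of $K$ put $\widehat Q=\bigcap_{A\in K}(Q_A\cup A)$. For the centre of $S_K$ put $\widehat *=|K|$. These sets are closed, and $\widehat Q\setminus|K|=Q$. Define the *bag* of $t\in T$ by
$$Z_t=\bigcap_K\widehat{t_K}.$$
In particular,
$$Z_t\subseteq t_A\cup A\qquad(A\in K,\ t\neq K).\tag{3}$$
We check parts 1–3 of Theorem A for $T$.

**Part 1.** By Lemma 3(a), $|K|$ misses $\pi_B(K)^*$ for all $B\in\mathcal A\setminus K$. So $Z_K=|K|$. If a point $z$ lies in no $|K|$, then the sides containing $z$ form a node by Lemma 3(b), and its bag contains $z$.

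**Part 3.** If $A\in K$ separates $Z_s$ from $Z_t$ and $s,t\neq K$, then $s_A\ne t_A$ by (3). So $K\in(s,t)$ by Lemma 5.

**Part 2.** Distinct $a,b\in S_K$ satisfy $\widehat a\cap\widehat b\subseteq|K|$. Hence
$$Z_s\cap Z_t\subseteq Z_u\qquad(u\in[s,t]).\tag{4}$$

Let $u\in(s,t)$. If $u$ is a class $K$, choose $A\in K$ with $s_A\ne t_A$. Take a partition of $Z\setminus A$ into two open sets containing $s_A$ and $t_A$ respectively, and restrict it to $Z\setminus|K|$. By (3), this is the required partition.

Now let $u$ be any ordinary node. Then $Z\setminus Z_u=\bigcup_{A\in\mathcal A}u_A^*$. For a branch $\beta$ at $u$, put
$$W_\beta=\bigcup_{K\in\beta}\ \bigcup_{A\in K}u_A^*.$$
This set is open, and it is nonempty by Lemma 5(b). If $K,L$ lie in different branches at $u$, then $K\notin[u,L]$, so $u_K=\pi_K(L)$. Likewise $u_L=\pi_L(K)$. By (2),
$$u_B^*\subseteq u_A\qquad(A\in K,\ B\in L,\ u\in(K,L)).\tag{5}$$
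So the sets $W_\beta$ partition $Z\setminus Z_u$.

If $Z_s$ meets $u_A^*$ with $A\in K$, then $s_K\ne u_K$ by (3), so $K\in[s,u)$. Therefore
$$Z_s\setminus Z_u\subseteq W_\beta\qquad(s\in\beta).\tag{6}$$
Take $W_\beta$ for the branch containing $s$, and the union of the remaining sets $W_{\beta'}$. This proves part 2.

### 4.3. Removing redundant nodes

The pretree $T$ is too large. For the cut points of $\mathbb R$, it contains three copies of each point.

Call an ordinary node $t$ *redundant* if it is not a branch point and there is a class $K$ such that $Z_t\subseteq|K|$ and $t$ is either terminal or adjacent to $K$. **Let $P$ be the set of nodes that are not redundant.**

The bags of $P$ still cover $Z$, so parts 1–3 hold for $P$. Since $P$ contains all branch points, it is median. No choices were made, so part 5 holds.

For completeness, let $x,y\in P$ and $\emptyset\ne S\subseteq[x,y]\cap P$. Let $t$ be the supremum of $S$ in $T$, and suppose $t\notin P$. Then $x<t<y$. So $t$ has exactly two branches and is adjacent to a class $K$. Thus $K$ is the immediate predecessor or successor of $t$ in $[x,y]$. Since $t\notin S$, a predecessor would be a smaller upper bound for $S$. So $K$ is the successor, and it is the supremum of $S$ in $P$.

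### 4.4. The universal property

Consider a model $M$ and cuts $A,B$ with $\varphi(A)\ne\varphi(B)$. Let $\alpha$ be the branch of $M$ at $\varphi(A)$ containing $\varphi(B)$. Let $\beta$ be the branch at $\varphi(B)$ containing $\varphi(A)$. By the second pretree axiom, $M=\alpha\cup\beta$.

Put $X=\bigcup_{t\in\alpha}M_t$ and $Y=\bigcup_{t\in\beta}M_t$. By the definition of a model, $A$ does not separate $X$. So $X\subseteq Q\cup A$ for a side $Q$ of $A$, which we choose depending only on $A$ and $\alpha$. Similarly $Y\subseteq R\cup B$ for a side $R$ of $B$.

Since $B\subseteq X$, $A\subseteq Y$ and $X\cup Y=Z$, equation (1) holds. Thus $A,B$ are nested and $\pi_A(B)=Q$. It follows that $\varphi$ is constant on classes.

If $\varphi(K)\notin[\varphi(L),\varphi(L')]$, then $\varphi(L)$ and $\varphi(L')$ lie in one branch at $\varphi(K)$. The argument above gives $\pi_A(L)=\pi_A(L')$ for all $A\in K$. Hence $K\notin[L,L']$. This proves part 4, and Theorem A. ∎

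## 5. Proof of Theorem B

The implication 2⇒3 is trivial. A pretree as in 3 is a model with $\varphi$ injective, so 3⇒1 follows from Theorem A(4).

Assume 1. Each class is now a single cut, and we identify the two.

**Lemma 6.** *Let $t\in P$ be ordinary, with $Z_t\subseteq A$ for some $A\in\mathcal A$. Then $(A,t)$ contains a cut, and every cut $B\in(A,t)$ satisfies $Z_t\subseteq B\subsetneq A$.*

*Proof.* The disjoint open sets $W_\beta$ at $t$ cover $Z\setminus A$. So the quasicomponent $t_A$ lies in one of them. By (5), $W_\beta\subseteq t_A$ for every branch $\beta$ not containing $A$. Hence there is at most one such branch, and $t$ is not a branch point.

Since $t$ is not redundant, it is neither terminal nor adjacent to $A$. So such a branch $\beta$ exists and $t_A=W_\beta$. By Lemma 5(c), $(A,t)$ contains a cut.

Any cut $B\in(A,t)$ contains $Z_t$ by (4). The same argument then gives $t_B=W_\beta$. Also $\pi_A(B)=t_A$, because $A\notin[B,t]$. By (3),
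$$B\subseteq A\cup t_A=A\cup t_B.$$
Since $B$ misses $t_B$, we get $B\subsetneq A$. ∎

**Injectivity.** Suppose $s\ne t$ in $P$ and $Z_s=Z_t$. We may assume that $t$ is ordinary. Choose a cut $A\in[s,t)$, taking $A=s$ if $s$ is a cut. By (4), $Z_t\subseteq A$. Lemma 6 gives a cut $B\in(A,t)$ with $Z_t\subseteq B\subsetneq A$.

If $s=A$, this contradicts $Z_t=Z_s=A$. Otherwise $s$ is ordinary, $Z_s\subseteq B$ and $A\in(B,s)$. Then Lemma 6 gives $A\subsetneq B$, again a contradiction.

So we may regard $P$ as a pretree of closed sets. Theorem A gives (I), (II), (V) and the first half of (IV). The next lemma gives the second half of (IV). Its case $s=t$ gives (III).

**Lemma 7.** *Let $s,t,u\in P$. If $Z_u$ separates a point $x\in Z_s$ from a point $y\in Z_t$, then $Z_v\subseteq Z_u$ for some $v\in(s,t)\cap P$.*

*Proof.* If $u\in(s,t)$, take $v=u$. Otherwise $u$ is ordinary by (V), and $s,t$ lie in one branch at $u$. By (6), this branch contains cuts $A,B$ with $x\in u_A^*$ and $y\in u_B^*$. The median $m=m(A,B,u)$ differs from $u$, so $[m,u)$ contains a cut.

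For any cuts $C,C'$ with $C'\in(C,u)$, Lemma 5(a) and (2) give
$$u_C^*=\pi_C(C')^*\subseteq\pi_{C'}(C)\subseteq u_{C'}^*.\tag{7}$$
Hence $x,y\in u_C^*$ for every cut $C\in[m,u)$.

We claim that every such $C$ separates $x$ from $y$. Choose a clopen subset $O$ of $Z\setminus C$ that contains $x,y$ and misses $u_C$. Then $O\subseteq Z\setminus Z_u$. So some clopen subset of $O$ contains $x$ but not $y$. That subset is clopen in $Z\setminus C$, which proves the claim.

Fix such a $C$. By (7), a cut $C'\in(C,u)$ would have $x,y$ on the same side, contrary to the claim. So $(C,u)$ contains no cut, and by Lemma 5(c), $u$ differs from $C$ only in coordinate $C$. The definition of the bags now gives $C\subseteq Z_u$. Finally, $C\in(s,t)$ by (V). ∎

This proves 1⇒2.

**Comparison with Swenson's pretree.** Assume (S1) and (S2). By Lemma 2, condition 1 holds and no cut contains another.

Let $t\in P$ be ordinary. By Lemma 6, $Z_t$ lies in no cut. So by (3) it is inseparable and meets $t_A$ for every $A$. Any inseparable set containing $Z_t$ therefore lies in $\bigcap_A(t_A\cup A)=Z_t$. Thus $Z_t$ is maximal inseparable.

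Conversely, let $X\notin\mathcal A$ be maximal inseparable. Since cuts are inseparable, $X$ lies in no cut. So it meets exactly one side $t_A$ of each $A$. If $t_A\ne\pi_A(B)$, then $X$ meets $\pi_A(B)^*\subseteq\pi_B(A)$, so $t_B=\pi_B(A)$. Thus $t\in T$. By maximality $X=Z_t$, and $t$ is not redundant.

The betweenness relations also agree. For a cut $A$, Lemma 5(a) says that $A\in(s,t)$ exactly when $A$ separates $Z_s$ from $Z_t$. For distinct $s,t,u$ with $u$ ordinary, Lemma 5(b) applied to $[m(s,t,u),u]$ shows that $u\in(s,t)$ exactly when $[s,u)\cap(u,t]$ contains no cut. These are Swenson's definitions. ∎

## 6. Proof of Theorem C

### 6.1. Equivariant metrization

The following is an equivariant form of a familiar metrization principle; compare [PS1, Theorem 14] and [LW, Theorem 1]. We use the standard fact that a connected metric space satisfying the four-point condition is an ℝ-tree [E, Chapter 3].

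**Lemma 8.** *Let $M$ be a median pretree with countably many intervals $J_n=[p_n,q_n]$, each order-isomorphic to a subset of $\mathbb R$. Suppose that every nondegenerate closed interval shares at least two points with some $J_n$. Then $M$ embeds in a compact ℝ-tree, and the action of $\operatorname{Aut}(M)$ extends to an action by homeomorphisms.*

*Proof.* We may assume that $M$ and all the $J_n$ are nondegenerate. Insert an open unit interval between each adjacent pair of $M$, and extend automorphisms affinely. The result is a median pretree $M'$ with no adjacent pairs.

Each adjacent pair of $M$ lies in some $J_n$. So every nondegenerate closed interval of $M'$ shares two points with one of the enlarged intervals $J_n'$.

A subset of $\mathbb R$ has only countably many adjacent pairs. So $J_n'$ is densely ordered and has a countable order-dense subset. By Cantor's theorem there is a strictly increasing map $f_n:J_n'\to[0,1]$ with dense image. Put
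$$h_n(x)=f_n\big(m(p_n,q_n,x)\big),\qquad \rho(x,y)=\sum_{n\ge1}2^{-n}|h_n(x)-h_n(y)|.$$
Each $h_n$ is monotone along every interval. If $h_n(x)\ne h_n(y)$, then $[x,y]$ contains the part of $J'_n$ between the projections of $x$ and $y$.

It follows that $\rho$ is a metric and is additive along intervals. On each finite subset closed under medians, it is the metric of a tree with positive edge lengths. So $\rho$ satisfies the four-point condition, and metric betweenness is the given betweenness.

The map $(h_n)$ embeds $M'$ isometrically in the Hilbert cube with the corresponding weighted metric. So the completion $\overline{M'}$ is compact.

Fix $x,y\in M'$, $\varepsilon>0$ and $N$. Since each $f_n$ has dense image, we can subdivide $[x,y]$ into finitely many pieces on which $h_1,\dots,h_N$ each vary by less than $\varepsilon$. Each piece has length less than $\varepsilon+2^{-N}$. Thus any two points of the compact space $\overline{M'}$ are joined by arbitrarily fine finite chains. So $\overline{M'}$ is connected, and it is an ℝ-tree.

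Finally, let $g$ be an automorphism, and fix $n$ and $\varepsilon$. Choose $p_n=a_0<\dots<a_k=q_n$ with all $f_n$-increments less than $\varepsilon$. If $|h_n(gx)-h_n(gy)|\ge2\varepsilon$, then $[gx,gy]$ contains some $[a_i,a_{i+1}]$. In that case
$$\rho(x,y)\ge\min_i\rho(g^{-1}a_i,g^{-1}a_{i+1})>0.$$
So every $h_n\circ g$ is uniformly continuous, and hence so is $g$. The same holds for $g^{-1}$. Thus $g$ extends uniquely to a homeomorphism of $\overline{M'}$. ∎

We also use a simple criterion.

**(★)** *Let $X$ be a subset of a linear order $I$. If a countable set $E\subseteq I$ meets $[s,t]$ for all $s<t$ in $X$, then $X$ is order-isomorphic to a subset of $\mathbb R$.*

Indeed, if $E=\{e_1,e_2,\dots\}$, then $s\mapsto\sum_n2^{-n}(\mathbf 1_{e_n<s}+\mathbf 1_{e_n\le s})$ is strictly increasing on $X$.

### 6.2. Countably many intervals suffice

For the rest of §6, $Z$ has a countable dense set $D$. This is automatic when $Z$ has a countable network. Fix a class $K_0$. For $d\in D$, choose $t^d\in P$ whose bag contains $d$, and put $I_d=[K_0,t^d]\subseteq T$. By (3),
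$$A\in K,\quad x\ne K,\quad d\in x_A^*\quad\Longrightarrow\quad t^d_K\ne x_K.\tag{8}$$

**Lemma 9.** *The intervals $I_d$ cover all classes and all non-terminal nodes. There are only countably many ordinary branch points.*

*Proof.* Let $K\ne K_0$ and $A\in K$. The open set $\pi_A(K_0)^*$ contains some $d\in D$. By (8) and Lemma 5, $K\in I_d$.

Let $u$ be ordinary. Each branch at $u$ not containing $K_0$ contains a class $K$. If $K\in I_d$, then $u\in I_d$, and $t^d$ lies in that branch. This proves the first statement. It also shows that every ordinary branch point has the form $m(K_0,t^d,t^e)$ with $d,e\in D$. ∎

### 6.3. Each interval embeds in the line

Fix an interval $I=[x,y]$ of $T$, ordered from $x$ to $y$. Let $E_0$ consist of $x$, $y$, the ordinary branch points in $I$, and the medians $m(x,y,t^d)$ for $d\in D$. This set is countable.

For a class $K\in(x,y)$, call $A\in K$ *transverse* if $x_A\ne y_A$. By Lemma 5, $K$ has a transverse member. Moreover, $t_A=x_A$ for $t<K$ in $I$, and $t_A=y_A$ for $t>K$.

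**Lemma 10.** *Suppose $Z$ has a countable network $\mathcal N$. Then $I\cap P$ is order-isomorphic to a subset of $\mathbb R$. All but countably many classes in $I$ consist of a single cut with exactly two sides.*

*Proof.* For each $N\in\mathcal N$ consider the set $\{t\in I:Z_t\cap N\ne\emptyset\}$. When it is nonempty, add its infimum and supremum to $E_0$. Call the resulting countable set $E$.

*Claim. Let $K\in(x,y)$ be a class, let $A\in K$ be transverse, and let $t\in I$ (possibly $t=K$). If $Z_t$ meets $x_A\cup y_A$, then $E$ meets $[K,t]$.*

By symmetry, suppose there is a point $z\in Z_t\cap y_A$. Choose $N\in\mathcal N$ with $z\in N\subseteq x_A^*$. By (3), the bags of all nodes below $K$ miss $N$, whereas $Z_t$ meets $N$. So the infimum associated with $N$ lies in $[K,t]$. This proves the claim.

By (3), the claim applies whenever $t\ne K$ and $Z_t\not\subseteq A$.

Now let $s<t$ in $I\cap P$. We show that $E$ meets $[s,t]$. We may assume that $[s,t]$ misses $E_0$. By Lemma 5(b) there are two cases.

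- *The interval contains two classes $K,L$.* Choose transverse cuts $A\in K$ and $B\in L$. They are distinct, so without loss of generality $B\not\subseteq A$. Then $Z_L\not\subseteq A$, and $E$ meets $[K,L]$.
- *The interval contains exactly one class $K$.* Some endpoint $u\in\{s,t\}$ is ordinary. It is adjacent to $K$ by Lemma 5(c), and it is not a branch point. Since it is not redundant, $Z_u\not\subseteq|K|$. So $E$ meets $[K,u]$.

The first assertion now follows from (★).

For the second, let $K\in I\setminus E$ be a class and $A\in K$. Suppose the open set $x_A^*\cap y_A^*$ contains some $d\in D$. By (8), the coordinates $x_K,y_K,t^d_K$ are distinct, so their median is $*$. Then $K=m(x,y,t^d)\in E$, a contradiction.

So $x_A^*\cap y_A^*$ is empty. Hence $A$ has exactly the two sides $x_A\neq y_A$. By the claim with $t=K$, the bag $|K|$ meets neither side, so $|K|=A$. This holds for every $A\in K$, so $K$ has one member. ∎

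Let $P_0\subseteq P$ consist of the classes and the branch points. It is a $G$-invariant median pretree.

**Lemma 11.** *Under the hypotheses of Theorem C(3), $I\cap P_0$ is order-isomorphic to a subset of $\mathbb R$.*

*Proof.* By (★), it suffices to show that $E_0$ meets $[K,L]$ for classes $x<K<L<y$. Choose transverse cuts $A\in K$ and $B\in L$. Then $\pi_A(B)=y_A\subseteq x_A^*$ and $\pi_B(A)=x_B\subseteq y_B^*$.

By (1), the nonempty open sets $x_A^*$ and $y_B^*$ have union $Z\setminus(A\cap B)$. This union is connected, so they share a point $d\in D$. By (8), $K\in[x,t^d]$ and $L\in[y,t^d]$. Hence $m(x,y,t^d)\in[K,L]$. ∎

### 6.4. Conclusion

Part 2 of Theorem C follows from Lemmas 9 and 10.

Call a node of $P$ a *leaf* if it is ordinary, terminal, and adjacent to a class. For part 1, let $M$ be $P$ with its leaves removed. For part 3, let $M=P_0$. In both cases $M$ is a $G$-invariant median pretree. We check the hypothesis of Lemma 8.

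Each $I_d\cap M$ embeds in $\mathbb R$, by Lemma 10 or 11. It is therefore a countable union of intervals $[K_0,q]$ of $M$. Take all these intervals as the $J_n$.

By Lemma 9, a node of $M$ outside $\bigcup J_n$ is ordinary, terminal, and adjacent to no class. By Lemma 5, every nondegenerate interval ending at such a node contains infinitely many classes. So every nondegenerate closed interval of $M$ contains two distinct points $s,t\in\bigcup J_n$. Put $m=m(K_0,s,t)$. One of $[m,s]$ and $[m,t]$ is nondegenerate, and it lies both in $[s,t]$ and in some $J_n$.

Lemma 8 now gives a compact ℝ-tree. This proves part 3.

For part 1, restore each leaf as the free end of a unit segment attached at its adjacent class, as in [PS1]. The result, with the path metric, is an ℝ-tree in which $P$ embeds. Let $G$ permute the new segments isometrically. Each element of $G$ is uniformly continuous on the compact part, and hence on the whole tree.

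Finally, a linearly ordered subset of an ℝ-tree is order-isomorphic to a subset $L$ of $\mathbb R$. A countable dense subset of $L$, together with the members of its adjacent pairs, witnesses preseparability. ∎

## 7. A simplicial version, and examples

Following [HM], call $\mathcal A$ *point-convergent* if, for each sequence of distinct cuts $A_i\in\mathcal A$, at most one point is the limit of a sequence $a_i\in A_i$. The next result needs none of the orbit-finiteness, valence or non-crossing assumptions in the tree constructions of [HM]. The path argument in its proof is theirs.

**Corollary D.** *Let $Z$ be a path connected $T_1$ space with $Z\setminus\{p\}$ path connected for every $p$. If $\mathcal A$ is point-convergent, then the convex hull of the classes in $P$ is the vertex set of a simplicial $G$-tree.*

*Proof.* A median pretree with finite intervals is the vertex set of a tree. By Lemma 5(a), an interval containing finitely many classes is finite. So suppose that infinitely many classes $K_i$ lie strictly between the classes $L$ and $L'$.

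Choose $A_i\in K_i$ with $\pi_{A_i}(L)\ne\pi_{A_i}(L')$. Fix $B\in L$ and $B'\in L'$, and put $U=\pi_B(L')^*$ and $V=\pi_{B'}(L)^*$. By Lemma 5(a) and (2), $U\subseteq\pi_{A_i}(L)$ and $V\subseteq\pi_{A_i}(L')$.

Thus every path from $U$ to $V$ meets every $A_i$. Fix one such path. After passing to a subsequence, points of the $A_i$ converge to a point $p$ on it. Since $Z$ has no isolated points, another path from $U$ to $V$ avoids $p$. A further subsequence gives a second limit point on that path, a contradiction. ∎

**Example 1: (S2) is not necessary.** Let $Z=\mathbb R$ and $\mathcal A=\{\{n,n+1\}:n\in\mathbb Z\}$. For $n<k$, the sides $(n+1,\infty)$ and $(-\infty,k)$ show that $\{n,n+1\}$ and $\{k,k+1\}$ are nested. So (I)–(V) hold, although consecutive cuts meet in a cut point.

**Example 2: crossing cuts.** In $\mathbb R\times[0,1]$, take both diagonals of each square $[2n,2n+1]\times[0,1]$. Every cut separates another, so (S1) fails. The classes are the pairs of diagonals. They lie along a line in $P$, and each has two leaves attached, for the upper and lower triangles of its square.

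**Example 3: separability does not suffice in Theorem C(1).** Let $S=[0,1]\times\{0,1\}$ carry the lexicographic order topology. Let $Z$ be the mapping cylinder of the projection $S\to[0,1]$. It is compact, Hausdorff and path connected. It is also hereditarily separable and hereditarily Lindelöf, because $S$ is, and these properties pass to $S\times[0,1]$ and to continuous images.

Let $\mathcal A$ consist of the points $r\in(0,1)$ of the base. Each has two sides, lying over $\{s\le(r,0)\}$ and $\{s\ge(r,1)\}$. Conditions (S1) and (S2) hold.

The closed segment over $(r,1)$ is a maximal inseparable set. It is adjacent to $\{r\}$ and lies between $\{r\}$ and $\{r'\}$ for every $r'>r$. So the interval from $\{1/3\}$ to $\{2/3\}$ contains uncountably many disjoint adjacent pairs. Hence $P$ is not preseparable.

**Example 4: (S3) does not give a metric tree.** In [PS3], "ℝ-tree" denotes a purely order-theoretic object. Order-theoretic trees need not admit a tree metric (see [A]). Using a classical argument of Kurepa, we show that this happens for Swenson's pretree.

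Let $W$ be the set of well-ordered subsets of $\mathbb R$, ordered by being an initial segment. Chains in $W$ are countable, since the union of a chain is a well-ordered subset of $\mathbb R$. Form an ordered set $Z$ by inserting an open unit interval between each element of $W$ and each of its immediate successors.

Give $Z$ the topology generated by the sets $\{z>c\}$ and $\{z\not\ge c\}$, for $c$ in the inserted intervals. Each nondegenerate segment $\{z':z'\le z\}$ is then an arc. So $Z$ is connected, and the two sets above are the sides of $\{c\}$.

Let $\mathcal A$ consist of the midpoints of the inserted intervals. Then (S1) and (S2) hold. Among three pairwise incomparable midpoints, none separates the other two. So a linearly ordered set of cuts is a union of two chains, and (S3) holds.

Each $w\in W$ lies in no cut, so the sides containing it form a node $t(w)\in P$. If $v<w$, then $t(v)\in[t(\emptyset),t(w))$. If $P$ embedded in an ℝ-tree, distance from $t(\emptyset)$ would give a strictly increasing map $f:W\to\mathbb R$. The recursion
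$$x_\alpha=f(\{x_\beta:\beta<\alpha\})\qquad(\alpha<\omega_1)$$
would then produce a strictly increasing $\omega_1$-sequence of reals, which is impossible.
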